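\documentclass[12pt]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb}

\newcommand{\Part}{\mathcal{P}}
\newcommand{\Con}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Sw}{\mathcal{S}(\mathbf{w})}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\cod}{cod}

\newtheorem{Lem}{Lemma}[section]
\newtheorem{Thm}[Lem]{Theorem}
\newtheorem{Cor}[Lem]{Corollary}
\newtheorem{Prop}[Lem]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Lem]{Definition}

\title{Coherency, direct products and polynomial extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{20M30, 20M10, 16P70}

\begin{document}

\begin{abstract}
A monoid is \emph{right coherent} if finite presentability of its right acts is inherited by finitely generated subacts. Dandan, Gould, Hartmann, Ru\v{s}kuc and Zenab showed that this property can be lost in a direct product, but survives multiplication by a finite monoid. They asked which monoids can take the place of the finite ones.

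We give a complete answer. For a monoid $T$, the product $S\times T$ is right coherent for every right coherent $S$ if and only if the finitely generated congruences on the free $T$-act of rank two form a locally finite submonoid of the partition monoid on $T$. A finitely generated monoid has this property exactly when it is finite, and a group or an inverse monoid exactly when it is locally finite. We also construct, for each $n$, a non-commutative ring whose polynomial ring in $m$ variables is right coherent if and only if $m\leq n$.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{right act} over a monoid $S$ is a set on which $S$ operates from the right, the identity acting trivially. Unless we say otherwise, all acts are right acts. Acts stand to monoids as modules stand to rings, and coherency is one of the finitary conditions common to the two theories: $S$ is \emph{right coherent} if, whenever an $S$-act is finitely presented, so are all its finitely generated subacts. This is precisely the condition for the theory of $S$-acts to have a model companion \cite{gould87,wheeler}.

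Groups and free commutative monoids \cite{gould92}, free monoids \cite{ghr} and free left ample monoids \cite{gh} are right coherent. Free inverse monoids of rank at least two are not \cite{gh}, and further obstructions are given in \cite{bgr,gj}. Less is known about constructions. The direct product of monoids is the counterpart of the tensor product of algebras, with $S\times\mathbb{N}$ corresponding to a polynomial ring, and Soublin \cite{soublin} showed that a polynomial ring over a coherent ring need not be coherent. Dandan, Gould, Hartmann, Ru\v{s}kuc and Zenab \cite{dghrz} found two right coherent monoids whose product is not right coherent.

Let us say that a monoid $T$ \emph{preserves right coherency} if $S\times T$ is right coherent for every right coherent monoid $S$. Finite monoids do so \cite[Theorem 6.5]{dghrz}, and \cite[Question 6.6]{dghrz} asks which other classes do. To our knowledge this has remained open even for the free monogenic monoid $\mathbb{N}$ and for the group $\mathbb{Z}$.

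We answer the question by determining the largest such class. Let $\Con(T)$ be the set of finitely generated congruences on the free $T$-act of rank two. It is a subset of the partition monoid $\Part_T$. We observe that $T$ is right coherent if and only if $\Con(T)$ is a submonoid of $\Part_T$. Our main result, Theorem~\ref{main}, is that \emph{$T$ preserves right coherency if and only if $\Con(T)$ is a locally finite submonoid of $\Part_T$}. It follows that no infinite finitely generated monoid preserves right coherency, whereas every locally finite inverse monoid does. It is not enough for $T$ itself to be locally finite and right coherent.

The method comes from Gould and Hartmann \cite{gh}, who built on \cite{ghr}. They prove right coherency by cancelling a common right factor along a whole $H$-sequence, thereby discarding unused parts of Munn trees, and by using repetition to shorten what remains. They disprove it by introducing an extra letter whose annihilator requires relations of unbounded size. We apply both ideas to a single monoid, in which Munn trees are replaced by subgraphs of long labelled cycles. The labels are chosen so that the first argument works for this monoid and the second for its product with $T$.

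Section~\ref{sec:prelim} collects what we need on acts and partitions. In Section~\ref{sec:positive} we show that our condition is sufficient. Section~\ref{sec:analysis} constructs the test monoids $\Sw$ and contains the main combinatorial work, which is used in Section~\ref{sec:coherent} to prove that they are right coherent. The main theorem and its consequences follow in Section~\ref{sec:products}. Finally, in Section~\ref{sec:rings} we turn to rings. It is an old question in commutative algebra whether coherency of $R[x]$ implies that of every $R[x_1,\ldots,x_m]$ (see \cite[Chapter 7]{glaz}). We show that without commutativity, right coherency can be lost at any prescribed number of variables. We do not settle the commutative case.

\section{Preliminaries}\label{sec:prelim}

Let $A$ be an $S$-act and let $H\subseteq A\times A$ be symmetric. Elements $a,b\in A$ are related by the congruence $\langle H\rangle$ exactly when there is an \emph{$H$-sequence}
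\[
a=c_1t_1,\ d_1t_1=c_2t_2,\ \ldots,\ d_kt_k=b,
\]
with $(c_i,d_i)\in H$ and $t_i\in S$; for $k=0$ this means $a=b$. The \emph{annihilator} of $a$ is the right congruence $r(a)=\{(u,v)\in S\times S:au=av\}$. The empty act counts as finitely generated.

Since finite presentability is independent of the finite generating set, $S$ is right coherent if and only if every morphism from a finitely generated free act to a finitely presented act has finitely generated kernel. We also use the following criterion.

\begin{Thm}[{\cite[Corollary 3.4]{gould92}}]\label{chase}
A monoid $S$ is right coherent if and only if, for every finitely generated right congruence $\rho$ on $S$ and all $a,b\in S$, both $r(a\rho)$ and $(a\rho)S\cap(b\rho)S$ are finitely generated.
\end{Thm}

For a set $Q$, let $Q'=\{q':q\in Q\}$ be a disjoint copy. We regard $S\cup S'$ as the free $S$-act of rank two. For elements $a,b$ of an $S$-act, $\kappa(a,b)$ denotes the kernel of the morphism $s\mapsto as$, $s'\mapsto bs$.

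\begin{Lem}\label{kappa}
If $\kappa(a,b)$ is finitely generated, then so is $aS\cap bS$. If $\kappa(a,a)$ is finitely generated, then so is $r(a)$.
\end{Lem}

\begin{proof}
Let $K$ be a finite symmetric generating set for $\kappa(a,b)$. A $K$-sequence from $S$ to $S'$ must use a pair $(u,v')\in K$ with $u,v\in S$, so the corresponding elements $au=bv$ generate $aS\cap bS$. If $a=b$, then erasing the primes in $K$ gives a generating set for $r(a)$.
\end{proof}

The \emph{partition monoid} $\Part_Q$ consists of all equivalence relations on $Q\cup Q'$. To form a product $\theta_1\cdots\theta_k$, take copies $Q_0,\ldots,Q_k$ of $Q$, place $\theta_i$ on $Q_{i-1}\cup Q_i$, and restrict the join of these relations to $Q_0\cup Q_k$. Multiplication respects inclusion. We write $\theta^L$ and $\theta^R$ for the restrictions of $\theta$ to $Q$ and $Q'$, both regarded as relations on $Q$. Clearly $\theta^L\subseteq(\theta\eta)^L$ and $\eta^R\subseteq(\theta\eta)^R$. In the computation of $\theta\eta$, the join restricts to $\theta^R\vee\eta^L$ on the middle copy.

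For an equivalence $\gamma$ on $Q$, let $\widehat\gamma\in\Part_Q$ have as its classes the sets $X\cup X'$, where $X$ is a $\gamma$-class. The first part of the next lemma is contained in the description of idempotent partitions in \cite{dolinka}.

\begin{Lem}\label{partitions}
\begin{enumerate}
\item[(i)] If $e\in\Part_Q$ is idempotent and $\gamma=e^L\vee e^R$, then $e\subseteq\widehat\gamma$.
\item[(ii)] Let $\alpha,\beta$ be equivalences on $Q$ and let $\gamma=\alpha\vee\beta$. Any finite set of partitions $\theta$ satisfying $\alpha\subseteq\theta^L$, $\beta\subseteq\theta^R$ and $\theta\subseteq\widehat\gamma$ generates a finite semigroup.
\end{enumerate}
\end{Lem}

\begin{proof}
(i) It suffices to consider a pair $(p,q')\in e$ with $p,q\in Q$. In the computation of $ee$, the first factor relates $p_0$ to $q_1$ and the second relates $p_1$ to $q_2$. Since $ee=e$, the join also relates $p_0$ to $q_2$. It therefore relates $p_1$ to $q_1$, so that $p\mathrel{\gamma}q$.

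(ii) Let $I(\theta)$ be the set of $\gamma$-classes $X$ such that $\theta$ relates an element of $X$ to an element of $X'$. Consider a product $\theta_1\cdots\theta_k$ with $k\geq3$. The join contains $\gamma$ on each of $Q_1,\ldots,Q_{k-1}$, and it never relates elements lying over different $\gamma$-classes. Hence the copies $X_1$ and $X_{k-1}$ of a class $X$ are joined exactly when $X\in\bigcap_{1<i<k}I(\theta_i)$. The product is determined by $\theta_1$, $\theta_k$ and this intersection, for which there are finitely many possibilities.
\end{proof}

A semigroup is \emph{locally finite} if its finitely generated subsemigroups are finite.

\begin{Thm}[Brown \cite{brown}]\label{brown}
Let $\varphi$ be a morphism from a semigroup $U$ to a locally finite semigroup. If the inverse image of every idempotent is locally finite, then $U$ is locally finite.
\end{Thm}

\section{$\Con(T)$ and the positive result}\label{sec:positive}

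Let $T$ be a monoid and let $\Con(T)\subseteq\Part_T$ be the set of finitely generated congruences on $T\cup T'$. We write $[c,d]$ for the congruence generated by $(c,d')$, so that $[1,1]$ is the identity of $\Part_T$. For elements $a_1,a_2,a_3$ of any $T$-act we have
\begin{equation}\label{compose}
\kappa(a_1,a_2)\,\kappa(a_2,a_3)\subseteq\kappa(a_1,a_3).
\end{equation}

Let $G$ be a finite directed graph whose edges carry members of $\Con(T)$. Define $T[G]$ to be the $T$-act generated by the vertices of $G$, subject to the following relations. An edge from $z_1$ to $z_2$ carrying $\theta$ imposes the pairs of $\theta$, with $z_1t$ substituted for $t$ and $z_2t$ for $t'$. This act is finitely presented. The join of congruences is their join as equivalences, so if $G$ is a path from $z_0$ to $z_k$ carrying $\theta_1,\ldots,\theta_k$, then
\begin{equation}\label{path}
\kappa(z_0,z_k)=\theta_1\cdots\theta_k.
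\end{equation}

\begin{Prop}\label{submonoid}
The monoid $T$ is right coherent if and only if $\Con(T)$ is a submonoid of $\Part_T$.
\end{Prop}

\begin{proof}
Necessity follows from (\ref{path}). Conversely, if $\rho$ is a finitely generated right congruence on $T$, then $\widehat\rho\in\Con(T)$, and (\ref{path}) gives $\kappa(a\rho,b\rho)=[1,a]\,\widehat\rho\,[b,1]$. Now apply Lemma~\ref{kappa} and Theorem~\ref{chase}.
\end{proof}

Let $\rho=\langle H\rangle$ be a right congruence on $S\times T$, with $H$ finite and symmetric. For $s_1,s_2\in S$, let $\kappa_{s_1,s_2}\in\Part_T$ denote $\kappa\big((s_1,1)\rho,(s_2,1)\rho\big)$, computed in $(S\times T)/\rho$ regarded as a $T$-act.

\begin{Lem}\label{skeleton}
Let $\Theta$ be a submonoid of $\Part_T$ containing $[p,q]$ whenever $((c,p),(d,q))\in H$. Then $(s_1,t_1)\mathrel{\rho}(s_2,t_2)$ if and only if $(t_1,t_2')\in\theta\subseteq\kappa_{s_1,s_2}$ for some $\theta\in\Theta$.
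\end{Lem}

\begin{proof}
The condition is clearly sufficient. A step of an $H$-sequence passes from $(cu,pv)$ to $(du,qv)$, where $((c,p),(d,q))\in H$, and then $(pv,(qv)')\in[p,q]\subseteq\kappa_{cu,du}$. Take $\theta$ to be the product of these partitions along the sequence and use (\ref{compose}).
\end{proof}

\begin{Thm}\label{sufficient}
If $\Con(T)$ is a locally finite submonoid of $\Part_T$, then $T$ preserves right coherency.
\end{Thm}

\begin{proof}
Let $S$ be right coherent, let $\rho=\langle H\rangle$ be as above, and let $(a_1,b_1),(a_2,b_2)\in S\times T$. By Lemma~\ref{kappa} and Theorem~\ref{chase}, it suffices to show that the kernel $\nu$ of
\[
\{1,2\}\times S\times T\to(S\times T)/\rho,\qquad(i,u,v)\mapsto(a_iu,b_iv)\rho
\]
is finitely generated. Let $\Theta$ be the submonoid generated by the partitions $[p,q]$ of Lemma~\ref{skeleton}, together with $[1,b_i]$ and $[b_i,1]$ for $i=1,2$. It is a finite subset of $\Con(T)$. Hence there is a finite $Y\subseteq T$ such that every member of $\Theta$ is generated by pairs of elements of $Y\cup Y'$. Let $\nu_0$ be the restriction of $\nu$ to $\{1,2\}\times S\times Y$.

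We first show that $\nu_0$ generates $\nu$. Suppose that $(i,u_1,v_1)\mathrel{\nu}(j,u_2,v_2)$. By Lemma~\ref{skeleton} there is $\theta\in\Theta$ with
\[
(b_iv_1,(b_jv_2)')\in\theta\subseteq\kappa_{a_iu_1,a_ju_2}.
\]
Then $\eta=[1,b_i]\,\theta\,[b_j,1]$ lies in $\Theta$ and contains $(v_1,v_2')$. By (\ref{compose}), the $T$-morphism given by $t\mapsto(i,u_1,t)$ and $t'\mapsto(j,u_2,t)$ takes $\eta$ into $\nu$. It takes the chosen generators of $\eta$ into $\nu_0$, so our pair lies in $\langle\nu_0\rangle$.

It remains to show that $\nu_0$ is finitely generated as a congruence of $S$-acts. Put $Z=b_1Y\cup b_2Y$, and write $t_1\equiv t_2$ if
\[
(t_1,z')\in\theta\iff(t_2,z')\in\theta\qquad\text{for all }\theta\in\Theta,\ z\in Z.
\]
This equivalence on $T$, modelled on the Myhill--Nerode relation, has finitely many classes $[t]$. Let $A$ be the $S$-act generated by these classes subject to the relations
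\[
[pv]c=[qv]d\qquad\text{for }((c,p),(d,q))\in H,\ v\in T.
\]
Only finitely many of the relations are distinct, so $A$ is finitely presented.

The kernel of the map $S\times T\to A$, $(s,t)\mapsto[t]s$, is the equivalence generated by $\rho$ and the pairs $((s,t_1),(s,t_2))$ with $t_1\equiv t_2$. By Lemma~\ref{skeleton}, the $\rho$-class of any element of $S\times Z$ is closed under replacing a second coordinate by an $\equiv$-related one. This kernel therefore agrees with $\rho$ on $S\times Z$. Consequently $\nu_0$ is the kernel of the $S$-morphism $(i,u,y)\mapsto[b_iy]a_iu$ from a finitely generated free $S$-act to $A$. As $S$ is right coherent, $\nu_0$ is finitely generated.
\end{proof}

\section{$\Sw$: analysis of $H$-sequences}\label{sec:analysis}

For the converse we need a supply of right coherent monoids. Let $\Omega$ be a finite non-empty alphabet, let $y\notin\Omega$, and let $\mathbf{w}=(w_1,w_2,\ldots)$ be a sequence in $\Omega^+$. Let $C_n$ be the graph consisting of a directed cycle which reads $w_n$ from a base vertex $o_n$, together with a loop labelled $y$ at $o_n$.

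A \emph{piece} is a non-empty connected subgraph of some $C_n$, where connectivity ignores directions. Let $\D$ contain one representative of each isomorphism class of pieces. An \emph{embedding} is an injective map of graphs preserving directions and labels.

\begin{Def}
The monoid $\Sw$ consists of all embeddings between members of $\D$, with a zero $0$ and an identity $1$ adjoined. The product of embeddings $s$ and $t$ is `$s$ followed by $t$' if $\cod s=\dom t$, and is $0$ otherwise.
\end{Def}

For any $M$, there are only finitely many embeddings in $\Sw$ whose codomain has at most $M$ edges. Hence $\Sw$ is countable and locally finite. To make it right coherent we restrict $\mathbf{w}$. For $W\subseteq\Omega^+$, let $W^+$ be the subsemigroup generated by $W$.

\begin{Def}
A \emph{tower} is a sequence $W_0=\Omega,W_1,W_2,\ldots$ of finite non-empty sets, with $W_{n+1}\subseteq W_n^+$, such that every morphism from some $W_m^+$ to a finite semigroup is constant on $W_n^+$ for all large $n$.
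\end{Def}

\begin{Lem}\label{prefix}
Given a tower and $d\geq1$, for all large $n$ the words of $W_n^+$ have length greater than $2d$ and share their prefix of length $d$ and their suffix of length $d$.
\end{Lem}

\begin{proof}
Relate two words if they are equal, or if both are longer than $2d$ and they have the same prefix and suffix of length $d$. This is a congruence of finite index on $\Omega^+$. For large $n$ the infinite set $W_n^+$ lies in one class.
\end{proof}

\begin{Lem}\label{tower}
Let $\theta$ be a morphism from $\Omega^+$ to a semigroup, with infinite image. Then there is a tower such that $\theta(W_n^+)$ is infinite for every $n$.
\end{Lem}

\begin{proof}
Suppose that $W_0,\ldots,W_{n-1}$ have been chosen. Up to isomorphism of the target, there are finitely many morphisms from the semigroups $W_m^+$ with $m<n$ to semigroups of order at most $n$. Let $\varphi$ be the product of their restrictions to $W_{n-1}^+$. The semigroup
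\[
\{(\theta(w),\varphi(w)):w\in W_{n-1}^+\}
\]
is finitely generated and infinite. Applying Theorem~\ref{brown} to its second projection, we obtain an idempotent $e$ and a finite $W_n\subseteq W_{n-1}^+$ such that $\varphi(W_n^+)=\{e\}$ and $\theta(W_n^+)$ is infinite. The sets so defined form a tower.
\end{proof}

For the rest of this section, fix a tower and suppose that $w_n\in W_n$ for all $n\geq1$. The steps of an $H$-sequence in $\Sw$ will turn out to be local moves inside a piece. We describe such moves abstractly.

\begin{Def}
A \emph{scheme} consists of a finite set of \emph{sorts}, some of them \emph{distinguished}, a \emph{shape} $P_\sigma\in\D$ for each sort $\sigma$, and a finite set of \emph{rules} $(\sigma,\tau,f)$, where $f\colon P_\tau\to P_\sigma$ is an embedding.

For a labelled graph $D$, let $N(D)$ be the undirected graph whose \emph{nodes} are the pairs $(\sigma,s)$ with $s\colon P_\sigma\to D$ an embedding, and in which $(\sigma,s)$ is adjacent to $(\tau,fs)$ for each rule $(\sigma,\tau,f)$. A node is \emph{distinguished} if its sort is. The \emph{support} of $(\sigma,s)$ is the image of $s$. The support of a walk is the union of the supports of its nodes, and the \emph{size} of the walk is the number of edges in this union.
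\end{Def}

Adjacent nodes have nested supports, so the support of a walk is connected. If $D$ is a subgraph of $C$, then $N(D)$ is the subgraph of $N(C)$ induced on the nodes supported in $D$.

Fix a scheme, and let $d\geq1$ bound the number of edges in its shapes. By Lemma~\ref{prefix}, choose $m$ such that all words of $W_m^+$ are longer than $2d$ and have the same prefix $p$ and the same suffix $q$ of length $d$. We identify a word with the directed path that it labels. Let $Q$ be the finite set of nodes of $N(qp)$ whose support contains the middle vertex.

For $w\in W_m^+$, let $N_w$ be the subgraph of $N(qwp)$ induced on the nodes whose support contains a vertex of the segment $w$. The nodes containing the first vertex of this segment form a copy of $Q$, and those containing its last vertex form a disjoint copy $Q'$. Connectivity in $N_w$ thus defines $\pi(w)\in\Part_Q$. Now adjoin to $N_w$ one new node, adjacent to all distinguished nodes, and let it represent both $*$ and $*'$. Connectivity in the enlarged graph defines $\pi^*(w)\in\Part_{Q\cup\{*\}}$.

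\begin{Lem}\label{morphism}
The maps $\pi$ and $\pi^*$ are morphisms on $W_m^+$.
\end{Lem}

\begin{proof}
Let $u,v\in W_m^+$. Every node of $N_{uv}$ meets one of the segments $u$ and $v$, and a node meets both exactly when it contains their common vertex. As adjacent nodes have nested supports, every edge of $N_{uv}$ joins two nodes meeting the same segment. Hence $N_{uv}$ is obtained by identifying the copy of $Q'$ in $N_u$ with the copy of $Q$ in $N_v$. The same holds after adjoining $*$.
\end{proof}

Choose $n_0\geq m$ such that $\pi$ and $\pi^*$ are constant on $W_{n_0}^+$, with values $e$ and $e^*$. Then $e$ is idempotent. The classes of $\gamma=e^L\vee e^R$ will be called \emph{colours}. A colour $X$ is \emph{passable} if $e$ relates an element of $X$ to an element of $X'$. It is \emph{occupied} if $e^*$ relates an element of $X\cup X'$ to $*$. For each $w\in W_{n_0}$, the latter says that some node of $X\cup X'$ is connected in $N_w$ to a distinguished node.

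Let $\ell$ be the greatest length of a word of $W_{n_0}$, so that $\ell>d$. For all but finitely many $n$, the word $w_n$ is a product of at least six words of $W_{n_0}$. Fix such an $n$, such a factorisation, and a piece $D\subseteq C_n$. The factorisation divides the cycle into \emph{blocks}, whose end vertices we call \emph{junctions}. A junction is \emph{inner} if $D$ contains the two blocks before it and the two blocks after it.

A node of $N(C_n)$ is \emph{exceptional} if its support contains the loop labelled $y$, and \emph{ordinary} otherwise. An ordinary node is \emph{at} a junction if its support contains that junction. As in Lemma~\ref{morphism}, the graph induced on the ordinary nodes is a union of copies of the graphs $N_w$, one for each block. Consecutive copies overlap in the nodes at their common junction, and there are no other overlaps. The nodes at a junction form a copy of $Q$, so each has a colour.

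\begin{Lem}\label{local}
\begin{enumerate}
\item[(N1)] Two nodes at junctions which are joined by a walk of ordinary nodes have the same colour. If the junctions are different, this colour is passable.
\item[(N2)] Two nodes of the same colour at an inner junction $z$ are joined by a walk in $N(D)$ supported on the four blocks around $z$. If the colour is occupied, each of them is joined by such a walk to a distinguished node.
\item[(N3)] A walk in $N(D)$ has size at most $7\ell$ if its nodes, apart possibly from the first and last, are ordinary and not at inner junctions.
\end{enumerate}
\end{Lem}

\begin{proof}
For (N1), cut the walk at every node that is at a junction. Each portion lies in one copy of some $N_w$, so its ends are $e$-related. Now use Lemma~\ref{partitions}(i).

For (N2), the graphs $N_w$ belonging to the two blocks meeting at $z$ are supported on the four blocks around $z$. On the nodes at $z$ they induce $e^R$ and $e^L$, whose join is $\gamma$. The second statement follows from the first and the definition of an occupied colour.

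For (N3), the intermediate nodes, if any, are supported on a connected part of the cycle which lies in $D$ and contains no inner junction. This part cannot contain four consecutive blocks, so it has fewer than $5\ell$ edges. The first and last nodes contribute at most $2d$ further edges.
\end{proof}

Call a node an \emph{anchor} if it is distinguished or exceptional.

\begin{Lem}\label{anchors}
Two anchors in the same component of $N(D)$ are joined by a concatenation of walks in $N(D)$, each running between anchors and having size at most $18\ell$.
\end{Lem}

\begin{proof}
It suffices to consider a walk $\Pi$ between anchors $x$ and $\bar x$ with no intermediate anchor. Its ordinary nodes form a subwalk. Let $x_1,\ldots,x_k$ be, in order, those that are at inner junctions. If there are none, then (N3) applies to $\Pi$. Otherwise they have a common colour $X$ by (N1), and they divide $\Pi$ into portions of size at most $7\ell$ by (N3).

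Case (i): $X$ is occupied. By (N2) we may insert at each $x_i$ a detour, of size at most $4\ell$, to a distinguished node and back. Cutting at these distinguished nodes gives walks of size at most $15\ell$.

Case (ii): $X$ is not occupied. Suppose that $x$ is ordinary, and hence distinguished. The part of $\Pi$ up to its first node at a junction lies in one copy of some $N_w$, and that node has colour $X$ by (N1). This makes $X$ occupied. So $x$ is exceptional, and likewise $\bar x$.

The supports of the first and last portions of $\Pi$ therefore both contain $o_n$. Their union is a connected subgraph of $D$ with at most $14\ell$ edges. It contains an arc $J$ of the cycle joining the junctions of $x_1$ and $x_k$, which we take to be a single vertex if these junctions coincide. As the ends of $J$ are inner, so is every junction on $J$. If $J$ is not a single vertex, then $X$ is passable by (N1).

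Using (N2) at each junction of $J$, and passability across each block of $J$, we join $x_1$ to $x_k$ by a walk in $N(D)$ supported on $J$ and two further blocks at each end. Together with the first and last portions of $\Pi$, this gives a walk from $x$ to $\bar x$ of size at most $18\ell$.
\end{proof}

\begin{Prop}\label{bounded}
For every scheme there is a number $M$ with the following property. For every $D\in\D$, two distinguished nodes in the same component of $N(D)$ are joined by a concatenation of walks in $N(D)$, each running between distinguished nodes and having size at most $M$.
\end{Prop}

\begin{proof}
Choose $M\geq36\ell+1$ at least as large as the number of edges in each of the finitely many graphs $C_n$ excluded above. For pieces of those graphs there is nothing to prove. In the other cases apply Lemma~\ref{anchors}, and merge consecutive walks whenever their common anchor is not distinguished. Every walk involved in a merger has an exceptional end, so its support contains $o_n$. A merged walk is therefore supported on the loop and on at most $18\ell$ edges to either side of $o_n$.
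\end{proof}

\section{The monoids $\Sw$ and right coherency}\label{sec:coherent}

A walk of bounded size factors through the inclusion of its support. This inclusion plays the part of the common right factor cancelled in \cite{gh}.

\begin{Thm}\label{testcoherent}
If $(W_n)$ is a tower and $w_n\in W_n$ for all $n\geq1$, then $S=\Sw$ is right coherent.
\end{Thm}

\begin{proof}
Let $\rho=\langle H\rangle$ with $H\subseteq S\times S$ finite and symmetric. We have $r(1\rho)=\rho$ and $r(0\rho)=\langle(1,0)\rangle$. If $a\in\{0,1\}$, then $(a\rho)S\cap(b\rho)S$ is generated by one element. By Theorem~\ref{chase} and Lemma~\ref{kappa}, it is therefore enough to show that for embeddings $a_1,a_2\in S$ the congruence
\[
\nu=\{((i,u),(j,v)):a_iu\mathrel{\rho}a_jv\}
\]
on the free act $\{1,2\}\times S$ is finitely generated.

Let $\D_0$ be the finite set of domains and codomains of $a_1$, $a_2$ and the embeddings occurring in $H$. We define a scheme with three kinds of sort, and give each node of $N(D)$, for $D\in\D$, a \emph{value} in $S$.
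\begin{enumerate}
\item[(S1)] Each $P\in\D_0$ is an undistinguished sort of shape $P$. The node $(P,s)$ has value $s$.
\item[(S2)] Each $i\in\{1,2\}$ is a distinguished sort of shape $\cod a_i$, with the rule $(i,\dom a_i,a_i)$. The node $(i,u)$ has value $a_iu$.
\item[(S3)] Each triple $\sigma=(c,d,P)$ with $(c,d)\in H$ and $P\in\D_0$ is a sort of shape $P$. There is a rule $(\sigma,\dom f,f)$ for each non-zero $f\in\{c\,\id_P,d\,\id_P\}$. The sort is distinguished if and only if this set contains $0$. The node $(\sigma,t)$ has value $ct$.
\end{enumerate}
Adjacent nodes have $\rho$-related values, and the value of a distinguished node of kind (S3) is $\rho$-related to $0$. For a distinguished node $x$, put $\tilde x=(i,u)$ if $x=(i,u)$ is of kind (S2), and $\tilde x=(1,0)$ otherwise. If $x_1,x_2$ are distinguished nodes in the same component, then $\tilde x_1\mathrel{\nu}\tilde x_2$.

Take $M$ from Proposition~\ref{bounded}, and enlarge it to bound the number of edges in each member of $\D_0$. Let $K$ consist of the pairs $((i,u),(j,v))\in\nu$ in which each of $u$ and $v$ is $0$, $1$, or an embedding whose codomain has at most $M$ edges. Then $K$ is finite. We show that $\mu=\langle K\rangle$ equals $\nu$.

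We claim that $\tilde x_1\mathrel{\mu}\tilde x_2$ whenever $x_1,x_2$ are distinguished nodes in the same component of some $N(D)$. By Proposition~\ref{bounded} we may assume that they are joined by a walk of size at most $M$. Choose $E\in\D$ and an embedding $g\colon E\to D$ onto the support of this walk. For each node $(\sigma,s)$ of the walk we have $s=s_0g$ for a unique embedding $s_0$. Since $g$ is injective, the nodes $(\sigma,s_0)$ form a walk in $N(E)$. Its ends give a pair in $K$, and multiplying this pair by $g$ gives $(\tilde x_1,\tilde x_2)$. This proves the claim.

The set $K$ contains $((1,0),(2,0))$ and $((i,1),(i,\id_{\cod a_i}))$. So every element of $\{1,2\}\times S$ is $\mu$-related either to $(1,0)$ or to some $(i,u)$ with $u$ an embedding and $\dom u=\cod a_i$. We need only consider elements of these forms.

Let $u\colon\cod a_i\to D$ be an embedding, and take an $H$-sequence starting at $a_iu$. Multiply it on the right by $\id_D$, so that each $t_k$ is $0$ or an embedding into $D$. Suppose that $c_kt_k$ is an embedding with domain in $\D_0$, as is the case for $k=1$. Then $P=\dom t_k$ lies in $\D_0$, whether $c_k$ is $1$ or an embedding. The node $((c_k,d_k,P),t_k)$ is adjacent to the node of kind (S1) with value $c_kt_k$. If $d_kt_k=0$, it is distinguished. If not, $d_kt_k$ has domain in $\D_0$, and the node is also adjacent to the node of kind (S1) with value $d_kt_k$. Thus, until it first reaches $0$, the sequence traces a walk in $N(D)$ starting from $(i,u)$.

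If $a_iu\mathrel{\rho}0$, we obtain in this way a walk to a distinguished node of kind (S3), and the claim gives $(i,u)\mathrel{\mu}(1,0)$. Suppose finally that $a_iu\mathrel{\rho}a_jv$ and that these elements are not $\rho$-related to $0$. Multiplying by $\id_D$ shows that $\cod v=D$. The sequence from $a_iu$ to $a_jv$ never reaches $0$, so it yields a walk from $(i,u)$ to $(j,v)$. By the claim, $(i,u)\mathrel{\mu}(j,v)$.
\end{proof}

\section{Coherency and direct products}\label{sec:products}

The loop labelled $y$ singles out one vertex of each cycle. We use it as the extra letter is used in \cite[Section 7]{gh}, to obtain an annihilator that is not finitely generated.

\begin{Lem}\label{negative}
Let $T$ be a monoid and let $\theta\colon\Omega^+\to\Part_T$ be a morphism with $\theta(\Omega)\subseteq\Con(T)$. For each $n\geq1$, let $w_n\in\Omega^+$ have length greater than $2n$, with prefix $p_n$ and suffix $q_n$ of length $n$, and put $\gamma_n=\theta(p_n)^L\vee\theta(q_n)^R$. If $\theta(w_n)\not\subseteq\widehat{\gamma_n}$ for every $n$, then $\Sw\times T$ is not right coherent.
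\end{Lem}

\begin{proof}
For a piece $D$, form $T[D]$ by letting each edge labelled $x\in\Omega$ carry $\theta(x)$ and ignoring the loop labelled $y$. Let $G_n\subseteq C_n$ consist of the loop and the arc $q_np_n$ centred at $o_n$. By (\ref{path}), the annihilator of $o_n$ in $T[G_n]$ is $\gamma_n$. On the other hand, the path $w_n$ maps to $C_n$ with both ends going to $o_n$. Erasing the primes from a pair in $\theta(w_n)\setminus\widehat{\gamma_n}$ therefore gives $t_n,\bar t_n\in T$ with
\begin{equation}\label{new}
(t_n,\bar t_n)\notin\gamma_n\qquad\text{and}\qquad o_nt_n=o_n\bar t_n\text{ in }T[C_n].
\end{equation}

For a vertex $z$ of $D\in\D$, let $\iota_z\in\Sw$ be the embedding of the edgeless one-vertex graph onto $z$. For each letter $x$ occurring in $\mathbf{w}$, let $E_x\in\D$ be the path with one edge, labelled $x$, and choose finitely many defining relations $z_1c=z_2d$ for $T[E_x]$. Let $\rho$ be the right congruence on $\Sw\times T$ generated by the corresponding pairs $((\iota_{z_1},c),(\iota_{z_2},d))$.

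The embeddings $E_x\to D$ correspond to the edges of $D$ labelled $x$. So the steps that can be applied to $(\iota_z,t)$ are exactly the applications of defining relations of $T[D]$ to $zt$. Hence, for each vertex $z$ of $D$,
\begin{equation}\label{class}
(\iota_z,t)\rho=\{(\iota_{\bar z},\bar t):\bar z\text{ is a vertex of }D\text{ and }zt=\bar z\bar t\text{ in }T[D]\}.
\end{equation}

Let $O\in\D$ consist of one vertex $o$ and a loop labelled $y$. If $D\in\D$ has such a loop, at the vertex $o_D$, then there is exactly one embedding $u_D\colon O\to D$. Suppose that $r((\iota_o,1)\rho)$ has a finite symmetric generating set $K$. Choose $n\geq2$ greater than the number of edges in the codomain of any embedding occurring in $K$. Identify $C_n$ with its representative in $\D$ and put $u=u_{C_n}$. By (\ref{new}) and (\ref{class}), there is a $K$-sequence from $(u,t_n)$ to $(u,\bar t_n)$.

Consider a step from $(u,t)=(s,c)(g,v)$ to $(\bar s,d)(g,v)$, where $((s,c),(\bar s,d))\in K$. Since $sg=u$, the element $g$ is an embedding $D\to C_n$, where either $s=u_D$, or $s=1$ and $D=O$. In both cases $D$ has fewer than $n$ edges, so the image of $g$ lies in $G_n$.

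Now $(\iota_os,c)\mathrel{\rho}(\iota_o\bar s,d)$. By (\ref{class}), either $\bar s=u_D$, or $\bar s=1$ and $D=O$; moreover $o_Dc=o_Dd$ in $T[D]$. It follows that $\bar sg=u$. Applying the morphism $T[D]\to T[G_n]$ induced by $g$, we also obtain $c\mathrel{\gamma_n}d$. Thus the step ends at $(u,dv)$, and $t=cv\mathrel{\gamma_n}dv$.

By induction along the sequence, $t_n\mathrel{\gamma_n}\bar t_n$, contrary to (\ref{new}). So $r((\iota_o,1)\rho)$ is not finitely generated.
\end{proof}

We can now answer \cite[Question 6.6]{dghrz}. The passage from idempotent behaviour to finiteness in the proof is similar in spirit to Kambites' theorem that a finitely generated inverse semigroup with regular idempotent problem is finite \cite{kambites}.

\begin{Thm}\label{main}
The following are equivalent for a monoid $T$:
\begin{enumerate}
\item[(i)] $S\times T$ is right coherent for every right coherent monoid $S$;
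\item[(ii)] $S\times T$ is right coherent for every countable, locally finite, right coherent monoid $S$;
\item[(iii)] $\Con(T)$ is a locally finite submonoid of $\Part_T$.
\end{enumerate}
\end{Thm}

\begin{proof}
Clearly (i) implies (ii), and (iii) implies (i) by Theorem~\ref{sufficient}.

Assume (ii). Taking $S$ trivial and using Proposition~\ref{submonoid}, we see that $\Con(T)$ is a submonoid. Suppose that it is not locally finite. Then for some finite $\Omega$ there is a morphism $\theta\colon\Omega^+\to\Con(T)$ with infinite image. Take a tower as in Lemma~\ref{tower}. Any subsequence beginning with $W_0$ is again such a tower. By Lemma~\ref{prefix} we may therefore assume that, for $n\geq1$, the words of $W_n$ are longer than $2n$ and have a common prefix $p_n$ and a common suffix $q_n$ of length $n$.

Put $\alpha_n=\theta(p_n)^L$, $\beta_n=\theta(q_n)^R$ and $\gamma_n=\alpha_n\vee\beta_n$. Every $w\in W_n$ satisfies $\alpha_n\subseteq\theta(w)^L$ and $\beta_n\subseteq\theta(w)^R$. Since $\theta(W_n^+)$ is infinite, Lemma~\ref{partitions}(ii) provides $w_n\in W_n$ with $\theta(w_n)\not\subseteq\widehat{\gamma_n}$. The countable, locally finite monoid $\Sw$ is right coherent by Theorem~\ref{testcoherent}, but $\Sw\times T$ is not, by Lemma~\ref{negative}. This contradicts (ii).
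\end{proof}

\begin{Cor}\label{locfin}
A monoid that preserves right coherency is locally finite. In particular, a finitely generated monoid preserves right coherency if and only if it is finite.
\end{Cor}

\begin{proof}
We have $[s,1][t,1]=[st,1]$, and $t$ is the only element of $T$ that $[t,1]$ relates to $1'$. So $t\mapsto[t,1]$ embeds $T$ in $\Con(T)$. If $T$ is finite, then condition (iii) is immediate from (\ref{path}).
\end{proof}

\begin{Cor}
An inverse monoid, and in particular a group, preserves right coherency if and only if it is locally finite.
\end{Cor}

\begin{proof}
Let $T$ be inverse and locally finite, and let $\Lambda\subseteq\Con(T)$ be finite. Choose a finite inverse submonoid $P$ such that each member of $\Lambda$ is generated by pairs of elements of $P\cup P'$. Bulman-Fleming and McDowell \cite{bfm} proved that inverse semigroups are absolutely flat. In particular, $B\otimes_PT\to A\otimes_PT$ is injective for every inclusion $B\subseteq A$ of $P$-acts.

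Let $G$ be a path from $z_0$ to $z_k$ carrying $\theta_1,\ldots,\theta_k\in\Lambda$. Let $A$ be the $P$-act with the same finite presentation as $T[G]$, and put $B=z_0P\cup z_kP$. Then $B\otimes_PT$ embeds in $A\otimes_PT=T[G]$. By (\ref{path}), $\theta_1\cdots\theta_k$ is generated by the kernel of $P\cup P'\to B$. There are finitely many such kernels, all finite, so condition (iii) holds. The converse follows from Corollary~\ref{locfin}.
\end{proof}

One explicit test monoid serves for all $T$ containing an element of infinite order. Taking $T=\mathbb{N}$ gives an analogue for monoids of Soublin's example, although ours is not commutative.

\begin{Cor}\label{explicit}
Let $\Omega=\{x\}$, let $w_n=x^{(n+2)!}$, and let $S_0=\Sw$. Then $S_0$ is locally finite and right coherent, but $S_0\times T$ is not right coherent for any monoid $T$ having an element of infinite order.
\end{Cor}

\begin{proof}
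The sets $W_0=\Omega$ and $W_n=\{w_n\}$ form a tower, so Theorem~\ref{testcoherent} applies. Let $t\in T$ have infinite order and put $\theta(x)=[t,1]$. In the notation of Lemma~\ref{negative}, $\gamma_n=\{(u,v):t^nu=t^nv\}$. The pair $(t^{(n+2)!},1')$ lies in $\theta(w_n)$ but not in $\widehat{\gamma_n}$.
\end{proof}

Since $\mathbb{N}$ is right coherent, $S_0$ is a locally finite right coherent monoid which does not preserve right coherency. Further, the Bruck--Reilly extension of $S_0$ by the identity endomorphism is the direct product of $S_0$ with the bicyclic monoid. Thus a Bruck--Reilly extension of a right coherent monoid need not be right coherent, in contrast with the result for groups in \cite{dghrz}.

\section{A negative result for rings}\label{sec:rings}

In $\Sw$, a given finite presentation detects the closing up of only finitely many cycles, whereas one presentation over $\Sw\times T$ detects them all. We now arrange the same behaviour in a ring, with transcendence degree governing what can be detected.

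Fix $n\geq0$ and let $K=\Q(s_1,\ldots,s_{n+1})$ be a field of rational functions. Write $\x=(x_1,\ldots,x_m)$ for a list of central indeterminates.

\begin{Lem}\label{generic}
There are $f_1,f_2,\ldots\in K\setminus\Q$ with the following property. If $m\leq n$, $I$ is an ideal of $K[\x]$, and $V$ is a finitely generated $\Q[\x]$-submodule of $K[\x]/I$, then $V\cap f_jV=0$ for all large $j$.
\end{Lem}

\begin{proof}
There are countably many triples $(m,I,V)$, so it suffices to find one $f\in K\setminus\Q$ that serves any given finite set of them. Each $K[\x]/I$ has a finite filtration with factors $K[\x]/\mathfrak{p}$, where $\mathfrak{p}$ is prime. This induces a filtration of $V$ with finitely generated factors. If $0\neq v_1=fv_2$ with $v_1,v_2\in V$, then $v_1$ and $v_2$ first appear in the same term of the filtration, since $f$ is a unit. We may thus assume that each $I$ is prime.

Let $L$ be the field of fractions of $K[\x]/I$, and let $F$ be the subfield generated by the images of the $x_i$. As $F$ has transcendence degree at most $n$, the elements of $K$ algebraic over $F$ form a proper $\Q$-subspace of $K$. Choose $g\in K$ outside $\Q$ and outside these finitely many subspaces.

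With respect to a basis of $L$ over $F(g)$, all coordinates of elements of $V$ lie in a finite-dimensional $F$-subspace of $F(g)$. The degrees in $g$ of the non-zero members of this subspace are bounded above and below. Hence $V\cap g^kV=0$ for all large $k$, and we take $f=g^k$.
\end{proof}

Inside the ring $\prod_{j\geq1}K$, identify $K$ with the constant sequences. Put $E=\bigoplus_jK$ and $E_0=\bigoplus_j(\Q+\Q f_j)$, and let $B$ be the ring of eventually constant rational sequences. Define
\[
R=\begin{pmatrix}K&K&E\\0&\Q&E_0\\0&0&B\end{pmatrix}.
\]

\begin{Thm}
The ring $R[x_1,\ldots,x_m]$ is right coherent if and only if $m\leq n$.
\end{Thm}

\begin{proof}
Put $C=\Q[\x]$. Right coherency says that the kernel $N$ of every homomorphism of right modules $R[\x]^r\to R[\x]$ is finitely generated. Such a homomorphism is left multiplication by a matrix
\[
\begin{pmatrix}\Phi&\Psi&\Gamma\\0&X&\Delta\\0&0&Z\end{pmatrix}
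\]
whose entries are rows of length $r$. Splitting elements into their three columns gives $N=N_1\oplus N_2\oplus N_3$. Here $N_1=\ker\Phi\subseteq K[\x]^r$,
\[
N_2=\{(w,u)\in K[\x]^r\times C^r:\Phi w+\Psi u=0,\ Xu=0\},
\]
and $N_3$ consists of the solutions $(w,u,v)$ in $E[\x]^r\times E_0[\x]^r\times B[\x]^r$. Let $\varepsilon_j\in B$ be the idempotent supported at $j$. Right multiplication takes $N_1$ onto the elements $(w,0)$ of $N_2$, and onto the elements $(w,0,0)$ of $N_3\varepsilon_j$.

Suppose that $m\leq n$. The $K[\x]$-module $N_1$ is finitely generated. Modulo the respective copies of $N_1$, the $C$-module $N_2$ embeds in $C^r$, and $N_3\varepsilon_j$ embeds in $(C+Cf_j)^r\times C^r$. So each of $N_1$, $N_2$ and $N_3\varepsilon_j$ lies in a finitely generated submodule of $N$.

Let $V$ be the image of $\Psi(\ker X)$ in $K[\x]/\Phi K[\x]^r$, where $\ker X\subseteq C^r$. Choose $j_0$ such that for $j>j_0$ the $j$th coordinates of $\Gamma$ and $\Delta$ vanish, that of $Z$ has a constant value $Z_\infty$, and $V\cap f_jV=0$. Put $\varepsilon=1-\sum_{j\leq j_0}\varepsilon_j$. Then $N_3\varepsilon$ is spanned by the finitely generated $B[\x]$-module $\ker Z_\infty\otimes_\Q B\varepsilon$, together with the elements
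\[
(w,\,u_1+f_ju_2,\,0)\varepsilon_j,
\]
where $j>j_0$, $u_1,u_2\in\ker X$ and $\Phi w+\Psi u_1+f_j\Psi u_2=0$. Here we have used that $1$ and $f_j$ are linearly independent over $C$.

Since $V\cap f_jV=0$, there are $w_1,w_2$ with $(w_1,u_1),(w_2,u_2)\in N_2$, and then $w-w_1-f_jw_2\in N_1$. As $\varepsilon_j,f_j\varepsilon_j\in E_0$, the displayed element lies in the submodule generated by $N_1$ and $N_2$. Hence $N$ is finitely generated.

Suppose now that $m>n$. Take $r=n+1$,
\[
\Phi=(x_1-s_1,\ldots,x_{n+1}-s_{n+1}),\qquad\Psi=(1,0,\ldots,0),
\]
and let the other entries be zero. The ideal $I=\Phi K[\x]^r$ meets $C$ only in $0$, so $\Psi u=0$ for all $(w,u)\in N_2$. In any element $(w,u,v)$ of $N_3$, the component $u$ has finite support. If $N$ were finitely generated, it would follow that for all large $j$ we have $\Psi u=0$ throughout $N_3\varepsilon_j$.

Write $f_j=p(s_1,\ldots,s_{n+1})/q(s_1,\ldots,s_{n+1})$ with $p,q$ polynomials over $\Q$. Then
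\[
p(x_1,\ldots,x_{n+1})-f_j\,q(x_1,\ldots,x_{n+1})
\]
is a non-zero element of $(C+Cf_j)\cap I$. It gives an element of $N_3\varepsilon_j$ with $\Psi u\neq0$, for every $j$. Thus $N$ is not finitely generated.
\end{proof}

\end{document}
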